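\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[The sheaf property]{The sheaf property for $p$-harmonic functions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in a complete metric space with a doubling measure and a Poincar\'e inequality, a function which is $p$-harmonic in two open sets need not be $p$-harmonic, or even superharmonic, in their union. This settles the problem of the sheaf property in the negative for every $1<p<\infty$. In a finite dimensional normed space the sheaf property holds if and only if the norm is strictly convex. In a general space we give a capacitary condition which is necessary and sufficient for the sheaf property with arbitrary right-hand sides. We also show that the sheaf property is not determined by the tangent spaces.
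\end{abstract}

\subjclass[2020]{31E05, 30L99, 35J92, 35K92}
\maketitle

\section{Introduction}

This note is concerned with the question whether $p$-harmonicity is a local property in a metric measure space. The Euclidean model is the equation
\[
\dive(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,
\]
whose weak solutions are characterized by the inequality
\[
\int_{\{\phi\ne0\}}|\nabla u|^p\,dx\le\int_{\{\phi\ne0\}}|\nabla u+\nabla\phi|^p\,dx
\]
for test functions $\phi$ with compact support. The weak form of the equation is linear in $\phi$, and so a partition of unity shows that a solution in two open sets is a solution in their union. This is the sheaf property. In a metric space $|\nabla u|$ is replaced with the minimal upper gradient and the inequality becomes the definition. There is then no equation to which a partition of unity could be applied.

Minimizers of this kind were studied by Cheeger \cite{C99} and Shanmugalingam \cite{S01}. When the measure is doubling and a Poincar\'e inequality holds, much of the nonlinear potential theory of \cite{HKM} extends to them. We mention Harnack's inequality \cite{KS01}, superharmonic functions \cite{KM02} and the Perron method \cite{BBS03}, and refer to the monograph \cite{BB11}. The corresponding parabolic minimizers are studied by Kinnunen and Masson in \cite{KMa15}.

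The sheaf property is the starting point of axiomatic potential theory, but the metric theory has had to do without it. Whether it holds for $p$-harmonic and for superharmonic functions is asked by Bj\"orn and Bj\"orn in \cite[Open problems 9.22 and 9.23]{BB11}. The best result known to us is due to Gigli and Mondino \cite{GM13}, who gave a positive answer in spaces that are infinitesimally strictly convex in the sense of \cite{G15}. Quasiminimizers with a constant larger than one are known not to be local, see for example \cite{KMa15}, but those examples say nothing about minimizers. A different anomaly of upper gradient minimizers, the nonuniqueness of Green functions, was recently found in \cite{BBEZ}.

Our results are of two kinds. First, we show that the answer to both questions is negative for every $p$, and that parabolic minimizers are not local either. In the plane with the maximum norm, the function $e^{x_1}$ is $p$-harmonic in every ball of radius $1/(p-1)$ and in no larger ball. In $\R^n$ with any norm that is not strictly convex, a bounded nonconstant function can be $p$-harmonic in two domains which cover the space (Theorem \ref{thm:counter}). Thus strict convexity characterizes the sheaf property among norms (Theorem \ref{thm:norms}). The phenomenon is not confined to linear spaces: for every space $Y$ satisfying the standard assumptions, the sheaf property fails in $Y\times\R$ with the maximum metric (Theorem \ref{thm:cylinder}).

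Second, we identify the obstruction. To each Sobolev function we attach a capacity, and we prove that it vanishes if and only if the sheaf property holds at that function for all right-hand sides (Theorem \ref{thm:criterion}). For the zero right-hand side alone, in a general space, we claim only sufficiency. This sufficient condition is strictly weaker than the one in \cite{GM13}. Indeed, we construct planes which have the sheaf property, although it fails in every one of their tangent spaces (Theorem \ref{thm:generic}).

The method resembles the proof of the comparison principle in \cite{KMa15}. There a superminimizer and a subminimizer exchange their values on the set where they are in the wrong order. When the two variational inequalities are added, the energies cancel, and no equation is needed. We let a function and its competitor exchange their values on one of two overlapping open sets. They do not agree where the exchange takes place, so the cancellation leaves a remainder, and our capacity is the least possible value of it. In the counterexamples the same remainder is what prevents competitors with small support from lowering the energy. The one-sided derivatives used to compute it, and their calculus rules, are due to Gigli \cite{G15}. That flat faces of an anisotropy have nonlocal effects is familiar from crystalline curvature flow, see \cite{GG98}.

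\section{Preliminaries}

The facts in this section can be found in \cite{BB11}, unless another reference is given. Throughout, $1<p<\infty$, $(X,d)$ is a metric space with more than one point, $\mu$ is a Borel measure which is positive and finite on balls, and $\Omega\subset X$ is open.

\subsection{Upper gradients}
A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable path $\gamma$ with end points $x$ and $y$. If $u$ has an upper gradient in $L^p_{\loc}$, then it has a minimal $p$-weak upper gradient $g_u$, which can be approximated in $L^p$ by upper gradients. For $a\in\R$ we have
\begin{equation}\label{rules}
g_{au}=|a|g_u,\qquad g_{u+v}\le g_u+g_v,\qquad g_{uv}\le|u|g_v+|v|g_u
\end{equation}
almost everywhere. Moreover, $g_u=g_v$ almost everywhere in $\{u-v=a\}$. We refer to the last property as locality.

\subsection{Newtonian spaces}
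The space $N^{1,p}(\Omega)$ consists of the functions for which $\|u\|_{1,p}=\|u\|_{L^p(\Omega)}+\|g_u\|_{L^p(\Omega)}$ is finite, and $N^{1,p}_{\loc}(\Omega)$ is defined in the usual way. The functions in $N^{1,p}(X)$ which vanish outside $\Omega$ form $N_0^{1,p}(\Omega)$. We write $\Lip_c(\Omega)$ for the Lipschitz functions with compact support in $\Omega$.

\subsection{General assumptions}
We always assume that $X$ is complete, that $\mu(2B)\le C\mu(B)$ for all balls $B$, and that the Poincar\'e inequality
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le Cr\Big(\frac1{\mu(\tau B)}\int_{\tau B}g^p\,d\mu\Big)^{1/p}
\]
holds for all balls $B$ of radius $r$, all locally integrable $u$ and all upper gradients $g$ of $u$. Then $X$ is proper and connected, and Lipschitz functions are dense in $N^{1,p}(X)$. The space $N^{1,p}(X)$ is separable, see \cite{AHM23}. By a theorem of Cheeger \cite{C99}, a locally Lipschitz function satisfies
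\begin{equation}\label{cheeger}
g_u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}\qquad\text{for almost every }x.
\end{equation}

\subsection{Minimizers}
A function $u\in N^{1,p}_{\loc}(\Omega)$ is a quasiminimizer in $\Omega$ if there is $K\ge1$ such that
\[
\int_{\{\phi\ne0\}}g_u^p\,d\mu\le K\int_{\{\phi\ne0\}}g_{u+\phi}^p\,d\mu
\]
for every $\phi\in\Lip_c(\Omega)$. It is a minimizer if this holds with $K=1$, and a superminimizer if it holds with $K=1$ for $\phi\ge0$. A minimizer has a continuous representative, which is called $p$-harmonic. By Harnack's inequality \cite{KS01}, a positive $p$-harmonic function in the whole of $X$ is constant.

A function $u:\Omega\to(-\infty,\infty]$ is superharmonic if it is not identically infinite in any component and every truncation $\min(u,k)$ is a superminimizer which equals its essential lower limit at each point. This is equivalent to the definitions by comparison, see \cite[Chapter 9]{BB11}. A continuous real valued function is superharmonic if and only if it is a superminimizer.

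Let $V$ be bounded and open with $\mu(X\setminus V)>0$, and let $f\in N^{1,p}(X)$. Then $f+N_0^{1,p}(V)$ contains exactly one minimizer in $V$, and it minimizes $\int_Vg_u^p\,d\mu$ in this class.

\subsection{Parabolic minimizers}
Let $G\subset X\times\R$ be open, and let $u\in L^2_{\loc}(G)$ belong to $L^p(I;N^{1,p}(V))$ whenever $V\times I\Subset G$. We call $u$ a parabolic minimizer in $G$ if
\[
p\iint u\,\partial_t\phi\,d\mu\,dt\le\iint(g_{u+\phi}^p-g_u^p)\,d\mu\,dt
\]
for every $\phi\in\Lip_c(G)$. Here the upper gradients are taken in the space variable. This is the definition of \cite{KMa15} with $K=1$ and $\alpha=p$. Other values of $\alpha$ correspond to a change of the time scale.

\subsection{Finsler metrics}
Let $\|\cdot\|_x$ be norms on $\R^n$ which depend continuously on $x\in\R^n$ and are uniformly comparable to the Euclidean norm. With the associated length metric and the Lebesgue measure, $\R^n$ is bi-Lipschitz equivalent to the Euclidean space and satisfies the general assumptions. If $\|\cdot\|_x^*$ is the dual norm, then
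\begin{equation}\label{finsler}
g_u(x)=\|\nabla u(x)\|_x^*\qquad\text{for almost every }x.
\end{equation}
For Lipschitz functions this follows from \eqref{cheeger} and Rademacher's theorem, and for Newtonian functions by density.

\section{Local minimizers}

In this section we give the basic counterexample and then develop the tools needed in a general space.

\begin{definition}
We say that $p$-harmonic functions have the sheaf property in $X$ if a function which is $p$-harmonic in each member of a family of open sets is always $p$-harmonic in their union. The sheaf property for superharmonic functions and for parabolic minimizers is defined in the same way.
\end{definition}

Since test functions have compact support, it makes no difference whether we consider arbitrary families or only pairs of open sets.

\begin{lemma}\label{lem:reduction}
If the sheaf property fails for $p$-harmonic functions, then it fails for superharmonic functions and for parabolic minimizers.
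\end{lemma}

\begin{proof}
If $u$ and $-u$ are superminimizers, then testing them with $\phi_+$ and $\phi_-$, respectively, shows that $u$ is a minimizer. This gives the first claim.

For the second, it is enough to see that a continuous function $u=u(x)$ is a parabolic minimizer in $\Omega\times\R$ if and only if it is a minimizer in $\Omega$. The term containing $\partial_t\phi$ vanishes for such a function. One implication follows by integration in time. For the other we test with $\psi(x)\min(1,(R+1-|t|)_+)$, divide by $R$ and let $R\to\infty$.
\end{proof}

\subsection{Normed spaces}
We equip $\R^n$ with a norm and the Lebesgue measure. This space is geodesic and Ahlfors regular, and it supports a $(1,1)$-Poincar\'e inequality. Recall that a norm is strictly convex if its unit sphere contains no segment.

\begin{theorem}\label{thm:counter}
Suppose that the norm is not strictly convex. Then there are connected open sets $U_1$ and $U_2$ with $U_1\cup U_2=\R^n$, and a bounded real analytic function $u$, such that $u$ is $p$-harmonic in $U_1$ and in $U_2$, but is neither superharmonic nor a quasiminimizer in $\R^n$.
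\end{theorem}

\begin{proof}
Let the unit sphere contain the segment with end points $e_1\pm e_2$, where $e_2\ne0$. Choose a linear functional $\ell$ of norm one with $\ell(e_1)=1$. Since $\ell(e_1\pm e_2)\le1$, we have $\ell(e_2)=0$. Extend $e_2$ to a basis $e_2,\dots,e_n$ of the kernel of $\ell$, and use coordinates with respect to $e_1,\dots,e_n$. This changes the measure only by a constant factor. In these coordinates the dual norm satisfies
\begin{equation}\label{corner}
\|\xi\|^*\ge|\xi_1|+|\xi_2|\qquad\text{and}\qquad\|(\xi_1,0,\dots,0)\|^*=|\xi_1|.
\end{equation}

Let $u(x)=f(x_1)$ with $f=\arctan$, so that $f'>0$ and $|f''|\le f'$. Set $L=2/(p-1)$ and
\[
U_1=\R^n\setminus\bigcup_{k\in\Z}\{x:x_2=kL/2,\ (-1)^kx_1\ge0\},\qquad U_2=U_1+\tfrac L4e_2.
\]
These sets are open and connected, and their complements are disjoint. Each line parallel to $e_2$ meets $U_i$ in intervals of length at most $L$. A function $\phi\in\Lip_c(U_i)$ vanishes at both ends of such an interval $J$, and so $2\sup_J|\phi|\le\int_J|\partial_2\phi|\,dx_2$. Hence on each of these lines
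\begin{equation}\label{friedrichs}
\int|\phi|\,dx_2\le\frac L2\int|\partial_2\phi|\,dx_2.
\end{equation}
By \eqref{finsler} and \eqref{corner} we have $g_u=f'$ and $g_{u+\phi}\ge f'+\partial_1\phi+|\partial_2\phi|$. The convexity of the $p$th power, an integration by parts in $x_1$ and \eqref{friedrichs} give
\begin{align*}
\frac1p\int(g_{u+\phi}^p-g_u^p)\,dx
&\ge\int(f')^{p-1}(\partial_1\phi+|\partial_2\phi|)\,dx\\
&\ge\int(f')^{p-1}\big(|\partial_2\phi|-(p-1)|\phi|\big)\,dx\ge0.
\end{align*}
Thus $u$ is $p$-harmonic in $U_1$ and in $U_2$.

Next let $a<b$, and let $\psi$ be the Lipschitz function which vanishes outside $(a,b)$ and for which $f+\psi$ is affine in $[a,b]$. Write $x=(x_1,x')$ and
\[
\phi(x)=\psi(x_1)\min(1,(R+1-|x'|)_+).
\]
Let $\omega_R$ be the measure of $\{|x'|<R\}$ in $\R^{n-1}$. The gradient of $\phi$ is bounded independently of $R$, and $\omega_{R+1}/\omega_R\to1$. Therefore, as $R\to\infty$,
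\[
\frac1{\omega_R}\int_{\{\phi\ne0\}}g_u^p\,dx\to\int_a^b(f')^p\,dx_1,
\qquad
\frac1{\omega_R}\int_{\{\phi\ne0\}}g_{u+\phi}^p\,dx\to\frac{(f(b)-f(a))^p}{(b-a)^{p-1}}.
\]
The second limit is strictly smaller than the first by Jensen's inequality. For $[a,b]=[-1,0]$ we have $\phi\ge0$, since $f$ is convex there, and so $u$ is not superharmonic in $\R^n$. If $b=-a\to\infty$, then the first limit increases and the second tends to zero. Hence $u$ is not a quasiminimizer in $\R^n$.
\end{proof}

\begin{example}
Consider $\R^2$ with the maximum norm, so that $g_u=|\partial_1u|+|\partial_2u|$, and let $u=e^{x_1}$. The proof above shows that $u$ is $p$-harmonic in an open rectangle $I\times J$ if $|J|\le2/(p-1)$. This is sharp. For $\phi=\psi(x_1)\chi(x_2)$, the right derivative of $t\mapsto\frac1p\int(g_{u+t\phi}^p-g_u^p)\,dx$ at zero is
\[
\int e^{(p-1)x_1}\psi\,dx_1\int\big(|\chi'|-(p-1)\chi\big)\,dx_2.
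\]
If $|J|>2/(p-1)$, this is negative when $\psi\ge0$ is nontrivial and $\chi$ is a trapezoid close to the characteristic function of $J$. In particular, $u$ is $p$-harmonic in all balls of radius $1/(p-1)$ and in no larger ball.

In a larger ball, $u$ and the minimizer with the same boundary values are two different locally $p$-harmonic solutions of one Dirichlet problem. Thus the theory cannot be repaired by making the definition local. The comparison principle would be lost, and by Theorem \ref{thm:counter} so would Liouville's theorem.
\end{example}

\subsection{Metric spaces}
We now allow a right-hand side in the variational inequality.

\begin{definition}
A right-hand side in $\Omega$ is a linear functional $F$ on $\Lip_c(\Omega)$ such that, for every compact $E\subset\Omega$, we have $|F(\phi)|\le C_E\|\phi\|_{1,p}$ when $\supp\phi\subset E$. A function $u\in N^{1,p}_{\loc}(\Omega)$ is an $F$-minimizer in an open set $U\subset\Omega$ if
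\[
F(\phi)\le\frac1p\int(g_{u+\phi}^p-g_u^p)\,d\mu
\]
for every $\phi\in\Lip_c(U)$. It is an $F$-superminimizer in $U$ if this holds for $\phi\ge0$.
\end{definition}

Let $u\in N^{1,p}_{\loc}(\Omega)$ and let $\phi$ be locally Lipschitz in $\Omega$. By \eqref{rules}, the quotient $(g_{u+t\phi}-g_u)/t$ is nondecreasing in $t>0$ in the almost everywhere sense, and its absolute value is at most $g_\phi$. Hence we may define
\[
D_u\phi=g_u^{p-1}\lim_{t\downarrow0}\frac{g_{u+t\phi}-g_u}t,
\]
where the limit is taken along any sequence. The next two lemmas are essentially contained in \cite{G15} and \cite{GM13}. We include their short proofs.

\begin{lemma}\label{lem:calculus}
Let $\phi$, $\psi$ and $\eta\ge0$ be locally Lipschitz in $\Omega$. The following hold almost everywhere.
\begin{itemize}
\item[(a)] $|D_u\phi|\le g_u^{p-1}g_\phi$, and $D_u\phi=D_u\psi$ in $\{\phi-\psi=a\}$ for $a\in\R$.
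\item[(b)] $D_u(\phi+\psi)\le D_u\phi+D_u\psi$, and $D_u(a\phi)=aD_u\phi$ for $a\ge0$.
\item[(c)] $D_u\phi\le g_u^{p-1}(g_{u+\phi}-g_u)\le\frac1p(g_{u+\phi}^p-g_u^p)$.
\item[(d)] $D_u(\eta\phi)\le\eta D_u\phi+\phi_+D_u\eta+\phi_-D_u(-\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{rules} and locality, since $u+t(\phi+\psi)$ is the mean of $u+2t\phi$ and $u+2t\psi$. Part (c) follows from the monotonicity of the quotient and the convexity of the $p$th power. For (d), let $a\ge0$ and $b$ be rational and write
\[
\eta\phi=a\phi+b\eta+(\eta-a)(\phi-b)-ab.
\]
Outside a null set independent of $a$ and $b$ we obtain
\[
D_u(\eta\phi)\le aD_u\phi+b_+D_u\eta+b_-D_u(-\eta)+g_u^{p-1}\big(|\eta-a|g_\phi+|\phi-b|g_\eta\big).
\]
At a point $x$ outside this set we let $a\to\eta(x)$ and $b\to\phi(x)$.
\end{proof}

\begin{lemma}\label{lem:variation}
A function $u\in N^{1,p}_{\loc}(\Omega)$ is an $F$-minimizer in $U$ if and only if
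\[
F(\phi)\le\int D_u\phi\,d\mu
\]
for every $\phi\in\Lip_c(U)$. The same holds for $F$-superminimizers with $\phi\ge0$.
\end{lemma}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:calculus}(c). For necessity we test with $t\phi$, divide by $t$ and let $t\downarrow0$. The integrands are dominated by $(g_u+g_\phi)^{p-1}g_\phi$.
\end{proof}

\begin{definition}
The defect of $u$ in the direction $\eta$ is
\[
\delta_u\eta=D_u\eta+D_u(-\eta).
\]
Let $E\subset U\subset\Omega$, with $E$ compact and $U$ open. A function $\eta\in\Lip_c(U)$ is admissible for $(E,U)$ if $0\le\eta\le1$ and $\eta=1$ in a neighbourhood of $E$. The defect capacity is
\[
\capa_u(E,U)=\inf\int\delta_u\eta\,d\mu,
\]
where the infimum is taken over all admissible $\eta$. We say that $X$ has vanishing defect capacity if $\capa_u(E,U)=0$ for all $u\in N^{1,p}(X)$ and all such pairs in $X$.
\end{definition}

By Lemma \ref{lem:calculus}, the defect is subadditive and absolutely homogeneous in $\eta$, and $0\le\delta_u\eta\le2g_u^{p-1}g_\eta$. In an infinitesimally strictly convex space the defect is identically zero.

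The capacity can only increase when $U$ is made smaller, so that in proving that it vanishes we may assume $U\Subset\Omega$. In particular, if $X$ has vanishing defect capacity, then $\capa_u(E,U)=0$ also for $u\in N^{1,p}_{\loc}(\Omega)$. To see this, multiply $u$ by a function in $\Lip_c(\Omega)$ which equals one in $U$.

If $u$ and $u+t\phi$ exchange their values by means of a cutoff function $\eta$, the results are $u+t\eta\phi$ and $u+t(1-\eta)\phi$. The following lemma estimates the cost of this exchange to the first order in $t$.

\begin{lemma}\label{lem:exchange}
If $\phi$ and $\eta$ are locally Lipschitz and $0\le\eta\le1$, then almost everywhere
\[
D_u(\eta\phi)+D_u((1-\eta)\phi)\le D_u\phi+|\phi|\,\delta_u\eta.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:calculus}(d) with $\eta$ and with $1-\eta$, and add the inequalities. By part (a) we have $D_u(1-\eta)=D_u(-\eta)$ and $D_u(\eta-1)=D_u\eta$.
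\end{proof}

\section{Sheaf property}

In this section we show that the remainder in Lemma \ref{lem:exchange} is exactly what obstructs the sheaf property when right-hand sides are allowed.

\begin{theorem}\label{thm:criterion}
The following are equivalent for $u\in N^{1,p}_{\loc}(\Omega)$.
\begin{itemize}
\item[(i)] $\capa_u(E,U)=0$ whenever $E$ is compact, $U$ is open and $E\subset U\subset\Omega$.
\item[(ii)] For every right-hand side $F$, if $u$ is an $F$-minimizer in each member of a family of open subsets of $\Omega$, then it is an $F$-minimizer in their union.
\item[(iii)] Statement \textup{(ii)} holds with $F$-superminimizers in place of $F$-minimizers.
\end{itemize}
\end{theorem}

\begin{proof}
Write $Q(\phi)=\int D_u\phi\,d\mu$. Assume (i). By compactness and induction it is enough to consider two sets $U_1$ and $U_2$. Let $\phi\in\Lip_c(U_1\cup U_2)$, with $\phi\ge0$ in the case of (iii). The set $E=\supp\phi\setminus U_2$ is a compact subset of $U_1$. If $\eta$ is admissible for $(E,U_1)$, then $\eta\phi\in\Lip_c(U_1)$ and $(1-\eta)\phi\in\Lip_c(U_2)$. We use these test functions in Lemma \ref{lem:variation} and add the two inequalities. By Lemma \ref{lem:exchange},
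\[
F(\phi)\le Q(\eta\phi)+Q((1-\eta)\phi)\le Q(\phi)+\|\phi\|_\infty\int\delta_u\eta\,d\mu.
\]
Taking the infimum over $\eta$ gives $F(\phi)\le Q(\phi)$. This proves (ii) and (iii).

Assume then that $c=\capa_u(E,U)>0$ for some pair. We may suppose that $U\Subset\Omega$. The sets $U_1=U$ and $U_2=\Omega\setminus E$ cover $\Omega$. For $\phi\in\Lip_c(\Omega)$ define
\[
q(\phi)=\inf\{Q(\phi_1)+Q(\phi_2):\phi=\phi_1+\phi_2,\ \phi_i\in\Lip_c(U_i)\}.
\]
Fix a function $\eta_0$ admissible for $(E,U)$. The subadditivity of $Q$ and Lemma \ref{lem:exchange} give
\begin{equation}\label{qbound}
Q(\phi)\le q(\phi)\le Q(\phi)+\int|\phi|\,\delta_u\eta_0\,d\mu.
\end{equation}
Thus $q$ is finite, and it is sublinear because $Q$ is.

Choose a nonnegative $\psi\in\Lip_c(\Omega)$ with $\psi=1$ in $U$, and let $\psi=\phi_1+\phi_2$ with $\phi_i\in\Lip_c(U_i)$. In $U$ we have $\phi_2=1-\phi_1$ and $D_u\psi=0$. Outside $U$ we have $\phi_1=0$ and $\phi_2=\psi$. Lemma \ref{lem:calculus}(a) therefore yields
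\[
Q(\phi_1)+Q(\phi_2)=Q(\psi)+\int\delta_u\phi_1\,d\mu.
\]
Since $\phi_2$ vanishes near $E$, the function $\eta=\min(1,(\phi_1)_+)$ is admissible for $(E,U)$. Its defect equals $\delta_u\phi_1$ in $\{0<\phi_1<1\}$ and vanishes elsewhere. It follows that $q(\psi)\ge Q(\psi)+c$.

By the Hahn--Banach theorem there is a linear functional $F\le q$ on $\Lip_c(\Omega)$ with $F(\psi)=q(\psi)$. Applying \eqref{qbound} to $\pm\phi$ and using H\"older's inequality, we see that $F$ is a right-hand side. For $\phi\in\Lip_c(U_i)$ we have $F(\phi)\le q(\phi)\le Q(\phi)$, so that $u$ is an $F$-minimizer in $U_1$ and in $U_2$. However, $F(\psi)\ge Q(\psi)+c$, and so $u$ is not an $F$-superminimizer in $\Omega$. Hence both (ii) and (iii) fail.
\end{proof}

\begin{theorem}\label{thm:positive}
If $X$ has vanishing defect capacity, then $p$-harmonic functions, superharmonic functions and parabolic minimizers have the sheaf property.
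\end{theorem}

\begin{proof}
The first two claims follow from Theorem \ref{thm:criterion} with $F=0$, applied to $u$ and to $\min(u,k)$, respectively.

As in Lemma \ref{lem:variation}, the inequality defining parabolic minimizers is equivalent to
\begin{equation}\label{parvar}
\iint u\,\partial_t\phi\,d\mu\,dt\le\iint D_{u(\cdot,t)}\phi(\cdot,t)\,d\mu\,dt.
\end{equation}
Suppose that this holds in each of the open sets $G_i$, and let $\phi\in\Lip_c(\bigcup_iG_i)$. Both sides of \eqref{parvar} are additive when $\phi$ is decomposed by a nonnegative partition of unity depending only on $t$. By compactness we may therefore assume that $\phi$ is supported in a finite union of cylinders $V_j\times I$ with a common time interval, each compactly contained in some $G_i$. By induction it is enough to treat two cylinders.

Let $E$ be the projection of $\supp\phi$ to $X$, with $V_2$ removed. Choose a sequence $\eta_j$ which is dense, in the norm of $N^{1,p}(X)$, among the functions admissible for $(E,V_1)$. The functions
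\[
a_j(t)=\int\delta_{u(\cdot,t)}\eta_j\,d\mu
\]
are integrable over $I$. Since $|\delta_u\eta-\delta_u\eta'|\le2g_u^{p-1}g_{\eta-\eta'}$, the assumption gives $\inf_ja_j(t)=0$ for almost every $t$. Given $\varepsilon>0$, we can thus find $k$ with $\int_I\min_{j\le k}a_j\,dt<\varepsilon$.

Split $\R$ into $k$ measurable sets so that, within $I$, the minimum equals $a_j$ on the $j$th set. Mollifying their characteristic functions, we obtain smooth $\chi_j\ge0$ with $\sum_j\chi_j=1$ and $\int_I\sum_j\chi_ja_j\,dt<\varepsilon$. Let $\eta(x,t)=\sum_j\chi_j(t)\eta_j(x)$. We test with $\eta\phi$ in $V_1\times I$ and with $(1-\eta)\phi$ in $V_2\times I$, and add. The terms containing $\partial_t\eta$ cancel, and Lemma \ref{lem:exchange} gives \eqref{parvar} with an error of at most $\varepsilon\|\phi\|_\infty$. The claim follows as $\varepsilon\to0$.
\end{proof}

For normed spaces all versions of the sheaf property turn out to be equivalent.

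\begin{theorem}\label{thm:norms}
Let $X$ be $\R^n$ with a norm and the Lebesgue measure. The following are equivalent.
\begin{itemize}
\item[(i)] The norm is strictly convex.
\item[(ii)] $X$ has vanishing defect capacity.
\item[(iii)] The sheaf property holds for $p$-harmonic functions.
\item[(iv)] The sheaf property holds for superharmonic functions.
\item[(v)] The sheaf property holds for parabolic minimizers.
\end{itemize}
\end{theorem}

\begin{proof}
The dual of a strictly convex norm is differentiable away from the origin. By \eqref{finsler} the defect is then identically zero, so that (i) implies (ii). By Theorem \ref{thm:positive}, (ii) implies (iii), (iv) and (v). Each of these implies (i) by Theorem \ref{thm:counter} and Lemma \ref{lem:reduction}.
\end{proof}

\section{Cylinders and Finsler planes}

In this section we show that the sheaf property fails in the cylinder over an arbitrary space, and that it may hold without any strict convexity.

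\subsection{Cylinders}
Let $(Y,d_Y,m)$ satisfy the general assumptions. We equip $X=Y\times\R$ with the metric $\max(d_Y(y,y'),|s-s'|)$ and the measure $d\mu=dm\,ds$. Balls in $X$ are products of balls, and upper gradients restrict to upper gradients on the slices. Applying the Poincar\'e inequality in one variable at a time, we see that $X$ also satisfies the general assumptions. We denote by $\phi_\varepsilon$ the standard mollification of $\phi$ in the variable $s$.

\begin{lemma}\label{lem:product}
Let $v\in N^{1,p}(Y)$, $u(y,s)=v(y)$ and $\phi\in\Lip_c(X)$. Then $u\in N^{1,p}_{\loc}(X)$, $g_u=g_v$ and $g_{u+\phi_\varepsilon}\le(g_{u+\phi})_\varepsilon$ almost everywhere. If $\partial_s\phi$ exists and is continuous in $X$, then for almost every $s$ and almost every $y$
\begin{equation}\label{product}
g_{u+\phi}(y,s)=g_{v+\phi(\cdot,s)}(y)+|\partial_s\phi(y,s)|.
\end{equation}
\end{lemma}

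\begin{proof}
Assume first that $v$ is Lipschitz, and write $h=u+\phi$. Since $h_\varepsilon=u+\phi_\varepsilon$, the inequality follows from \eqref{cheeger} and Fatou's lemma for the bounded difference quotients. If $\partial_s\phi$ is continuous, then
\[
h(y',s')-h(y,s)=h(y',s)-h(y,s)+(s'-s)\big(\partial_s\phi(y,s)+o(1)\big)
\]
as $(y',s')\to(y,s)$. Together with \eqref{cheeger} in $X$ and in $Y$, this gives the upper bound in \eqref{product}. The lower bound follows by taking $s'=s\pm d_Y(y,y')$, with the sign for which the two terms on the right do not cancel. The case $\phi=0$ gives $g_u=g_v$.

In general we approximate $v$ by Lipschitz functions $v_j$ in $N^{1,p}(Y)$. The projection onto $Y$ is $1$-Lipschitz, so that an upper gradient of a function on $Y$ is also an upper gradient of its lift to $X$. Hence the lifts of $v_j$ converge to $u$ in $N^{1,p}_{\loc}(X)$, and all the relations pass to the limit by \eqref{rules}.
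\end{proof}

\begin{theorem}\label{thm:cylinder}
For every $Y$ satisfying the general assumptions, the sheaf property fails in $Y\times\R$ for $p$-harmonic functions, for superharmonic functions and for parabolic minimizers.
\end{theorem}

\begin{proof}
We first construct a function on $Y$ which is a minimizer for a weighted measure, but not for $m$. Take $y_0\ne y_1$ in $Y$, let $r=d_Y(y_0,y_1)/3$, and set
\[
V=\{r<d_Y(\cdot,y_0)<2r\},\qquad f=\min\big(1,(2-d_Y(\cdot,y_0)/r)_+\big).
\]
Let $h\in f+N_0^{1,p}(V)$ be the minimizer in $V$. It equals one near $y_0$ and zero near $y_1$, and $g_h=0$ almost everywhere outside $V$. By the Poincar\'e inequality there is a ball $B\Subset V$ with $\int_Bg_h^p\,dm>0$. Choose $\zeta\in\Lip_c(V)$ with $\zeta=1$ in $B$, and let $w=\sigma+\dist(\cdot,Y\setminus B)$. For small $\sigma>0$ we have
\[
\int_Vg_{(1-\zeta)h}^p\,w\,dm=\sigma\int_Vg_{(1-\zeta)h}^p\,dm<\int_Vg_h^p\,w\,dm.
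\]
The measure $w\,dm$ is comparable to $m$. It therefore satisfies the general assumptions and gives the same Newtonian functions and minimal upper gradients. Let $v\in f+N_0^{1,p}(V)$ be the $p$-harmonic function in $V$ for this measure. The last inequality shows that $v\ne h$. By uniqueness, $v$ is not a minimizer in $V$ for $m$.

For $\psi\in\Lip_c(V)$, Lemma \ref{lem:variation} for the weighted measure and Lemma \ref{lem:calculus} give
\begin{equation}\label{drift}
0\le\int D_v(\psi/w)\,w\,dm\le\int D_v\psi\,dm+M\int|\psi|\,g_v^{p-1}\,dm,
\end{equation}
where $M>0$ is an upper bound for $wg_{1/w}$.

Let $u(y,s)=v(y)$ and $L=2/M$. The sets
\[
U_1=V\times(\R\setminus L\Z),\qquad U_2=V\times\big(\R\setminus L(\Z+\tfrac12)\big)
\]
cover $V\times\R$. Let $\phi\in\Lip_c(U_i)$, and take $\varepsilon$ so small that $\phi_\varepsilon\in\Lip_c(U_i)$. We use Lemma \ref{lem:product} with Jensen's inequality, then \eqref{product} with Lemma \ref{lem:calculus}(c), and finally \eqref{drift}. This gives
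\begin{align*}
\frac1p\int(g_{u+\phi}^p-g_u^p)\,d\mu
&\ge\frac1p\int(g_{u+\phi_\varepsilon}^p-g_u^p)\,d\mu
\ge\int g_u^{p-1}(g_{u+\phi_\varepsilon}-g_u)\,d\mu\\
&\ge\iint\big(D_v\phi_\varepsilon(\cdot,s)+g_v^{p-1}|\partial_s\phi_\varepsilon|\big)\,dm\,ds\\
&\ge\iint g_v^{p-1}\big(|\partial_s\phi_\varepsilon|-M|\phi_\varepsilon|\big)\,ds\,dm.
\end{align*}
The last integral is nonnegative by \eqref{friedrichs} in the variable $s$. Thus $u$ is $p$-harmonic in $U_1$ and in $U_2$.

On the other hand, there is $\psi\in\Lip_c(V)$ with $\int(g_{v+\psi}^p-g_v^p)\,dm=-c<0$. Let $\phi=\psi(y)\chi(s)$, where $\chi$ is smooth, $0\le\chi\le1$, $|\chi'|\le2$, $\chi=1$ in $[-R,R]$ and $\chi=0$ outside $[-R-1,R+1]$. By \eqref{product},
\[
\int(g_{u+\phi}^p-g_u^p)\,d\mu\le-2cR+C
\]
with $C$ independent of $R$. Hence $u$ is not $p$-harmonic in $V\times\R$. The remaining claims follow from Lemma \ref{lem:reduction}.
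\end{proof}

\subsection{Finsler planes}
Let $C_0(\R^2)$ be the Banach space of continuous functions which tend to zero at infinity. For $b\in C_0(\R^2)$, let $X_b$ be the plane with the Lebesgue measure and the Finsler metric whose dual norms are
\[
\|\xi\|_x^*=|\xi_1+b(x)\xi_2|+\big((\xi_1+b(x)\xi_2)^2+\xi_2^2\big)^{1/2}.
\]
The space $X_0$ is a normed plane whose unit ball is the sum of a disc and a segment. By Theorem \ref{thm:counter} it does not have the sheaf property. For every $b$ and $x$, a shear maps the tangent space $(\R^2,\|\cdot\|_x)$ isometrically onto $X_0$.

Write $L_b=\partial_1+b\,\partial_2$. The square root above is differentiable for $\xi\ne0$, and so \eqref{finsler} gives
\begin{equation}\label{defectb}
\delta_u\eta=
\begin{cases}
2g_u^{p-1}|L_b\eta|&\text{where }L_bu=0,\\
0&\text{elsewhere}.
\end{cases}
\end{equation}
No disc in $X_b$ is infinitesimally strictly convex. Indeed, by Alberti's theorem \cite{A91}, a continuous vector field in a disc agrees with the gradient of a $C^1$ function outside a set of arbitrarily small measure. Applied to $(-b,1)$, this gives a function $u$ with $\delta_ux_1=2$ on a set of positive measure.

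\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ subset of $C_0(\R^2)$ such that, for every $b$ in this set and every $1<p<\infty$, the space $X_b$ has vanishing defect capacity. In particular, $p$-harmonic functions, superharmonic functions and parabolic minimizers have the sheaf property in $X_b$.
\end{theorem}

\begin{proof}
For $k=1,2,\dots$, let $S_k=[-k,k]^2$. Let $O_k$ be the set of those $b$ for which there is a smooth map $H:\R^2\to\R^2$ with
\[
\sup_{x\in\R^2}|H(x)-x|<\frac1k\qquad\text{and}\qquad\|L_bH\|_{L^k(S_k)}<\frac1k.
\]
The set $O_k$ is open, since the same $H$ works for all nearby $b$.

Suppose that $b\in\bigcap_kO_k$, with corresponding maps $H_k$. Let $E\subset U$, with $E$ compact and $U$ bounded and open, and let $\eta_0$ be a smooth admissible function. For large $k$ the function $\eta_k=\eta_0\circ H_k$ is admissible as well, and $|L_b\eta_k|\le C|L_bH_k|$. If also $k\ge p$ and $U\subset S_k$, then \eqref{defectb} and H\"older's inequality give
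\[
\capa_u(E,U)\le C\|g_u\|_{L^p(U)}^{p-1}\|L_bH_k\|_{L^p(U)}\le\frac Ck
\]
for $u\in N^{1,p}(X_b)$, with $C$ independent of $k$. Thus $X_b$ has vanishing defect capacity. By Baire's theorem it remains to show that each $O_k$ is dense.

Fix $k$ and $b_0\in C_c^\infty(\R^2)$. Let $\Phi(s,y)=(s,Z(s,y))$, where
\begin{equation}\label{flow}
\partial_sZ=b_0(s,Z),\qquad Z(0,y)=y.
\end{equation}
Since $b_0$ has compact support, $\partial_yZ$ lies between two positive constants, and $\Phi$ is a smooth bi-Lipschitz diffeomorphism of the plane. We shall perturb this flow so that every trajectory passes frequently through a set of very small area.

Choose a smooth $1$-periodic function $P$ with $P'\ge-1$ everywhere and $P'=-1$ in $[0,\frac12]$. For an integer $N\ge2$ write $\theta=Ns+N^2y$, and define
\[
\Psi(s,y)=\Phi\Big(s,\;y+\Big(1-\frac1N\Big)\frac{P(\theta)}{N^2}\Big).
\]
In the rest of the proof $C$ is independent of $N$. The derivative of the second argument with respect to $y$ is $1+(1-1/N)P'(\theta)\ge1/N$, with equality in
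\[
A=\{(s,y):\theta\in[0,\tfrac12]+\Z\}.
\]
Hence $\Psi$ is a smooth diffeomorphism of the plane, and its Jacobian is at most $C/N$ in $A$. The derivative of the second argument with respect to $s$ is at most $C/N$ in absolute value. Therefore $\partial_s\Psi=(1,\tilde b\circ\Psi)$ for a smooth function $\tilde b$ with $|\tilde b-b_0|\le C/N$.

Define $H$ by
\[
H(\Psi(s,y))=\Phi\Big(s+\frac{P(\theta+\frac12)}N,\;y\Big).
\]
Since $\Phi$ is Lipschitz, $|H(x)-x|\le C/N$ for all $x$. Differentiation with respect to $s$ gives
\[
|(L_{\tilde b}H)\circ\Psi|\le C\big(1+P'(\theta+\tfrac12)\big).
\]
The right-hand side is bounded, and it vanishes outside $A$. The sets $\Psi^{-1}(S_k)$ are bounded uniformly in $N$, and so a change of variables yields
\[
\int_{S_k}|L_{\tilde b}H|^k\,dx\le\frac CN.
\]
Finally, let $b=b_0+\zeta(\tilde b-b_0)$, where $\zeta\in C_c^\infty(\R^2)$, $0\le\zeta\le1$ and $\zeta=1$ in $S_k$. Then $\|b-b_0\|_\infty\le C/N$, and $b\in O_k$ for large $N$. Since $C_c^\infty(\R^2)$ is dense in $C_0(\R^2)$, so is $O_k$.
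\end{proof}

\begin{example}
The sheaf property fails in $X_b$ for every $b\in C_c^\infty(\R^2)$. Define $\Phi$ by \eqref{flow} with $b_0=b$, and let $u(\Phi(s,y))=e^y$. Then $u$ is smooth, $L_bu=0$ and $g_u=\partial_2u>0$. Since $g_{u+\phi}\ge g_u+\partial_2\phi+|L_b\phi|$, we have
\[
\frac1p\int(g_{u+\phi}^p-g_u^p)\,dx\ge\int\big(g_u^{p-1}|L_b\phi|-\phi\,\partial_2(g_u^{p-1})\big)\,dx.
\]
If $\phi$ is supported in a Euclidean disc with centre $a$ and radius $r$, where $r\|\partial_2b\|_\infty\le\frac12$, then
\[
\frac12\int|\phi|\,dx\le\int|\phi|\dive\big((x_1-a_1)(1,b)\big)\,dx\le r\int|L_b\phi|\,dx.
\]
These two estimates show that $u$ is $p$-harmonic in a small disc around each point. Being positive and nonconstant, it is not $p$-harmonic in $X_b$.

Thus the sheaf property holds for a dense set of functions $b$ and fails for another dense set, while all the spaces $X_b$ have the same tangent space at every point. Consequently, no condition on the isometry types of the tangent spaces can characterize it.
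\end{example}

\begin{thebibliography}{99}

\bibitem{A91} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. \textbf{100} (1991), 110--118.

\bibitem{AHM23} R. Alvarado, P. Haj{\l}asz and L. Mal\'y, \emph{A simple proof of reflexivity and separability of $N^{1,p}$ Sobolev spaces}, Ann. Fenn. Math. \textbf{48} (2023), 255--275.

\bibitem{BB11} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BBEZ} A. Bj\"orn, J. Bj\"orn, S. Eriksson-Bique and X. Zhou, \emph{Uniqueness and nonuniqueness of $p$-harmonic Green functions on weighted $\mathbf R^n$ and metric spaces}, arXiv:2505.19074.

\bibitem{BBS03} A. Bj\"orn, J. Bj\"orn and N. Shanmugalingam, \emph{The Perron method for $p$-harmonic functions in metric spaces}, J. Differential Equations \textbf{195} (2003), 398--429.

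\bibitem{C99} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{GG98} M.-H. Giga and Y. Giga, \emph{Evolving graphs by singular weighted curvature}, Arch. Rational Mech. Anal. \textbf{141} (1998), 117--198.

\bibitem{G15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015), no. 1113.

\bibitem{GM13} N. Gigli and A. Mondino, \emph{A PDE approach to nonlinear potential theory in metric measure spaces}, J. Math. Pures Appl. \textbf{100} (2013), 505--534.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, Oxford, 1993.

\bibitem{KM02} J. Kinnunen and O. Martio, \emph{Nonlinear potential theory on metric spaces}, Illinois J. Math. \textbf{46} (2002), 857--883.

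\bibitem{KMa15} J. Kinnunen and M. Masson, \emph{Parabolic comparison principle and quasiminimizers in metric measure spaces}, Proc. Amer. Math. Soc. \textbf{143} (2015), 621--632.

\bibitem{KS01} J. Kinnunen and N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. \textbf{105} (2001), 401--423.

\bibitem{S01} N. Shanmugalingam, \emph{Harmonic functions on metric spaces}, Illinois J. Math. \textbf{45} (2001), 1021--1050.

\end{thebibliography}

\end{document}
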